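\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Symmetries of Yang-Mills fields by linearization]{A short proof
of the classification of generalized symmetries of semi-simple
Yang-Mills fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Pohjanpelto's theorem that the generalized
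symmetries of the Yang-Mills equations on Minkowski space, for a real
semi-simple Lie algebra, are spanned by generalized gauge symmetries,
the conformal symmetries of the simple factors, and the images of the
latter under complex structures. The symmetry is replaced by its
linearization, and only the two leading symbols of this linear operator
are examined. The principal symbol of an operator of order two or more
turns out to be invariant under a Lorentz boost that rescales it, and is
therefore trivial. The gauge parameter is recovered at the end by taking
a trace. The proof uses no spinors and no integrability conditions.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

A generalized symmetry of a system of differential equations assigns to
each solution a solution of the linearized system, by a formula
containing finitely many derivatives of the unknowns. Such symmetries
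are the source of conservation laws in Noether's theorem \cite{Olver},
and their presence in arbitrarily high orders is a standard sign of
integrability \cite{MSS}. To show that a system has only the evident
symmetries is often laborious, since neither the order of a symmetry nor
the form of its dependence on the derivatives is known beforehand.

For the Yang-Mills equations the evident symmetries are the conformal
and gauge transformations. Point symmetries were studied by Schwarz
\cite{Schwarz} and Marchildon \cite{Marchildon}. Torre \cite{Torre}
proved that a generalized symmetry covariant under the Poincar\'e and
gauge groups is a gauge symmetry, and Barnich, Brandt and Henneaux
\cite{BBH} showed that gauge covariance can always be arranged for
polynomial variational symmetries. The full classification, with no
covariance or polynomiality assumption, is due to Pohjanpelto
\cite{Pohjanpelto}; Anco \cite{Anco} applied it to conservation laws.
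The result contrasts with the case of Maxwell's equations, which have
non-trivial symmetries of all orders \cite{PA}.

The proof in \cite{Pohjanpelto}, the only one known to us, works in
spinor coordinates on the solution manifold and rests on an elaborate
formula for the covariant derivatives of these coordinates. It lowers
the order of the symmetry itself. Each time a gauge term is removed, one
must first prove that the symmetry is linear in certain derivatives and
verify integrability conditions for the coefficients. Our purpose is to
give a simpler proof of the same Theorem.

\begin{theorem}[Pohjanpelto]
\label{T:main}
Let $\fg=\fg_1+\cdots+\fg_n$ be a real semi-simple Lie algebra with
simple ideals $\fg_m$, and let $F_{m,ij}$ be the component in $\fg_m$ of
the field tensor. For every generalized symmetry $Q$, of any order, of
the $\fg$-valued Yang-Mills equations on Minkowski space there is a
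$\fg$-valued differential function $\cX$ such that, on solutions,
\[
Q_i=\wQ_i+\nabla_i\cX,\qquad \wQ_i=\wQ_{1,i}+\cdots+\wQ_{n,i}.
\]
Here $\wQ_m$ is a first order symmetry of the $\fg_m$-valued equations.
It has the form
\[
\wQ_{m,i}=\xi_m^jF_{m,ij}
\]
if $\fg_m$ is a real form of a simple complex Lie algebra, and the form
\[
\wQ_{m,i}=\xi_m^jF_{m,ij}+\tau_m^jJ_mF_{m,ij}
\]
if $\fg_m$ is the realification of a simple complex Lie algebra with
complex structure $J_m$, where $\xi_m$, $\tau_m$ are conformal Killing
vectors.
\end{theorem}

Two observations account for the simplification. The first is that we
can keep $Q$ fixed and lower the order of a linear operator $P$, which
initially is the linearization of $Q$. We retain only one linear
relation between $P$ and $Q$, and do not ask that $P$ remain the
linearization of anything. Thus nothing has to be integrated, and the
way in which $Q$ depends on the derivatives is never examined. When $P$
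has order zero, the relation reads $\ad Q_i=-\nabla_i\rho$ for an
$\End(\fg)$-valued function $\rho$, and a trace produces $\cX$. The
second observation is that, in the equation for the second symbol of
$P$, the field tensor acts on the principal symbol as a single
infinitesimal Lorentz transformation of all its arguments. One boost
then excludes at once the analogues of all the higher order symmetries
of Maxwell's equations and of the duals of the conformal symmetries.

Several ingredients have earlier sources. Linearizing the determining
equations is the first step of the method of formal symmetries for
evolution equations \cite{MSS}, \cite{Olver}. Equations for successive
symbols are familiar from Eastwood's work on the Laplacian
\cite{Eastwood} and, with a field strength term, from the theory of
first integrals of charged particles \cite{vanHolten}. That a field
rotates momentum and polarization alike is the classical property of
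gyromagnetic ratio two \cite{BMT}. From \cite{Pohjanpelto} we take the
role of the endomorphisms commuting with the adjoint representation, and
the idea of showing first that the leading coefficients depend only on
the point and then that the terms containing the field tensor force them
to vanish. No result of \cite{Pohjanpelto} or \cite{Torre} is assumed.

Section \ref{S:prelim} fixes the notation and proves the elementary
facts about formal solutions and symbols that we need. Theorem
\ref{T:main} is proved in Section \ref{S:proof}.

\section{Preliminaries}
\label{S:prelim}

Let $M$ be Minkowski space. We identify vectors with covectors by the
metric $\eta=\operatorname{diag}(-1,1,1,1)$, sum over repeated indices,
and write $k\cdot e=k^je_j$ and $\Box=\partial^j\partial_j$. Let $J^r$
be the space of $r$-jets of $\fg$-valued potentials $a_i$ on $M$. A
differential function is a smooth function on some $J^r$, $r<\infty$,
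and $D_i$ is the total derivative. For $G$ with values in $\fg$ and $T$
with values in $\End(\fg)$ put
\[
\nabla_iG=D_iG+[a_i,G],\qquad \nabla_iT=D_iT+[\ad a_i,T],\qquad
\nabla^2=\nabla^j\nabla_j .
\]
The Leibniz rule holds for brackets and for products $TG$. The field
tensor $F_{ij}=D_ia_j-D_ja_i+[a_i,a_j]$ satisfies
\begin{equation}
\label{E:commute}
\nabla_i\nabla_jG-\nabla_j\nabla_iG=[F_{ij},G].
\end{equation}

The Yang-Mills equations are $E_i=\nabla^jF_{ji}=0$. By
\eqref{E:commute}, $\nabla^iE_i$ vanishes identically. For
$0\leq r\leq\infty$ let $\cR_r\subset J^r$ be the zero set of the total
derivatives of $E$ of orders $0,\dots,r-2$. Thus $\cR_0=J^0$ and
$\cR_1=J^1$; we also put $\cR_{-1}=M$. \emph{From now on, equations
involving differential functions are understood to hold on
$\cR_\infty$.} Such equations may be differentiated by $D_i$. Two
applications of \eqref{E:commute}, together with $E=0$, give
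\begin{equation}
\label{E:wavecommute}
\nabla^2\nabla_iG=\nabla_i\nabla^2G-2[F_{ij},\nabla^jG].
\end{equation}

The linearization of a differential function $G$ is the operator
$\ell_Gb=\frac{d}{d\lambda}G[a+\lambda b]\big|_{\lambda=0}$. One has
\begin{equation}
\label{E:linrules}
\ell_{\nabla_iG}\,b=\nabla_i(\ell_Gb)+[b_i,G],\qquad
\ell_{F_{ij}}b=\nabla_ib_j-\nabla_jb_i .
\end{equation}
Hence $L=\ell_E$ is given by
\begin{equation}
\label{E:L}
(Lb)_i=(Wb)_i-\nabla_i\nabla^jb_j,\qquad
(Wb)_i=\nabla^2b_i+2[F_{ij},b^j].
\end{equation}
A \emph{generalized symmetry}, taken as usual in evolutionary form,
consists of $\fg$-valued differential functions $Q_i$ with $LQ=0$.
Equation \eqref{E:wavecommute} says that $L\circ\nabla=0$, so
$\nabla_i\cX$ is a symmetry for every $\fg$-valued differential function
$\cX$. These are the generalized gauge symmetries.

Let $\Gamma\subset\End(\fg)$ be the space of endomorphisms commuting
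with $\ad\fg$. On $\Gamma$-valued functions of $x$ we have
$\nabla_i=\partial_i$.

\begin{proposition}
\label{P:conformal}
Let $\xi^j(x)$ be a $\Gamma$-valued vector field such that
$k^ik^j\partial_i\xi_j=0$ for all null vectors $k$. Then
$\wQ_i=\xi^jF_{ij}$ is a symmetry, and it has the form described in
Theorem \ref{T:main}.
\end{proposition}

\begin{proof}
The simple ideals of $\fg\otimes\C$ are irreducible and pairwise
inequivalent under the adjoint representation, so by Schur's lemma their
number is $\dim\Gamma$. Each $\fg_m$ is either a real form or the
realification of a simple complex Lie algebra, and accordingly
$\fg_m\otimes\C$ has one or two simple ideals \cite{Helgason}. Therefore
the projections $\pi_m$ onto the $\fg_m$, together with the maps
$J_m\pi_m$ in the second case, form a basis of $\Gamma$.

A quadratic form vanishing on null vectors is a multiple of $\eta$, so
the components of $\xi$ in this basis are conformal Killing vectors. For
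such a vector $v$, the expression
$v^jF_{ij}=\nabla_i(v^ja_j)-(\mathcal L_va)_i$ is a symmetry by the
conformal invariance of the equations \cite{Jackiw}. Finally, the
elements of $\Gamma$ commute with $L$ and so take symmetries to
symmetries.
\end{proof}

Our symbols will be polynomials in a wave vector $k$ and a polarization
$e$, restricted to the set
\[
Z=\{(k,e)\in\R^4\times\R^4:\ k\neq0,\ k\cdot k=0,\ k\cdot e=0\}.
\]

\begin{proposition}
\label{P:cone}
{\rm (i)} A polynomial $g(k,e)$ vanishing on $Z$ lies in the ideal $I$
generated by $k\cdot k$ and $k\cdot e$.

{\rm (ii)} If a vector of polynomials $\sigma_i(k,e)$ is parallel to $k$
at each point of $Z$, then $\sigma_i=k_i\chi$ on $Z$ for a polynomial
$\chi$.
\end{proposition}

\begin{proof}
In a lexicographic order beginning with $e_3>k_0$, the two generators
have the coprime leading monomials $k_0^2$ and $k_3e_3$. They therefore
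form a Gr\"obner basis, and the monomials divisible by neither $k_0^2$
nor $k_3e_3$ are a basis of $\cO=\R[k,e]/I$; see \cite{CLO}. In
particular, $\cO$ is a free module over $\R[k_1,k_2]$.

(i) For large $N$ we have $k_1^Ng=g_0+k_0g_1$ in $\cO$, where $g_0$,
$g_1$ contain neither $e_1$ nor $k_0$. Any values of the other six
variables with $k_1\neq0$ are taken at two points of $Z$ with opposite
non-zero values of $k_0$. Hence $g_0=g_1=0$, and so $g=0$ in $\cO$.

(ii) By (i), $k_1\sigma_i=k_i\sigma_1$ in $\cO$. The case $i=2$ and
freeness give $\sigma_1=k_1\chi$. Now cancel $k_1$.
\end{proof}

For polynomials of a fixed bidegree in $(k,e)$, the cofactors in (i) and
the polynomial $\chi$ in (ii) can be chosen bihomogeneous and linearly
dependent on the data. The Proposition therefore also applies when the
coefficients are $\End(\fg)$-valued differential functions.

We regard a point of $\cR_\infty$ over $x\in M$ as a formal power series
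solution $a$ in the displacement $y$ from $x$. A \emph{variation} at
this point is the velocity $b$ of a smooth curve of formal solutions at
$x$ passing through $a$. The derivative of a differential function $G$
along the curve is the value of $\ell_Gb$ at $y=0$. In particular, every
variation satisfies $Lb=0$. We call $b$ a \emph{Lorenz variation} if
also $\nabla^jb_j=0$, in which case $Wb=0$.

Let $\cM_r$ be the space of real solutions of Maxwell's equations
$\Box\beta_i-\partial_i\partial^j\beta_j=0$ that are homogeneous
polynomials in $y$ of degree $r$. It contains the \emph{waves}
\[
(\zeta\cdot y)^re,\qquad\text{where $(\zeta,e)\in Z$ or $e=\zeta$.}
\]
Part (ii) of the next Proposition is the well-known formal integrability
of the Yang-Mills equations. It shows that an equation between
differential functions holds on $\cR_\infty$ precisely when it holds on
$\cR_r$, for any $r$ at which both sides are defined. Thus our
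conventions agree with those of \cite{Pohjanpelto}.

\begin{proposition}
\label{P:formal}
Let $r\geq0$.

{\rm (i)} The waves span $\cM_r$.

{\rm (ii)} The projection $\cR_r\to\cR_{r-1}$ is a trivial affine
bundle. Its fibers are the orbits of $\cM_r\otimes\fg$, acting by
addition to the Taylor term of degree $r$.

{\rm (iii)} For $(k,e)\in Z$ and $w\in\fg$ there is, at every point of
$\cR_\infty$, a Lorenz variation
$b=(k\cdot y)^re\otimes w+O(|y|^{r+1})$.
\end{proposition}

\begin{proof}
We use the fact that $\Box$ is surjective on homogeneous polynomials,
its transpose being multiplication by a non-zero quadratic form.

(i) A linear functional on covector fields of degree $r$ has the form
$\beta\mapsto g^j(\partial)\beta_j$, with $g^j$ homogeneous of degree
$r$. Suppose it annihilates the waves. Then $g^j(\zeta)e_j$ vanishes on
$Z$, so by Proposition \ref{P:cone}(i) the functional annihilates every
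$\beta$ with $\Box\beta=0$ and $\partial^j\beta_j=0$. It also
annihilates gradients, since the powers $(\zeta\cdot y)^{r+1}$ span the
homogeneous polynomials of degree $r+1$. Any $\beta\in\cM_r$ is the sum
of fields $\beta-d\epsilon$ and $d\epsilon$ of these two kinds, where
$\Box\epsilon=\partial^j\beta_j$.

(ii) This is clear for $r\leq1$. For $r\geq2$, a point of $\cR_{r-1}$ is
a polynomial $a$ of degree less than $r$ with $E[a]=h+O(|y|^{r-1})$,
where $h$ is homogeneous of degree $r-2$. The fiber over it consists of
the $a+c$, with $c$ homogeneous of degree $r$, such that
$\Box c_i-\partial_i\partial^jc_j=-h_i$. It suffices to find one
solution $c$ depending linearly on $h$. The identity $\nabla^iE_i=0$
gives $\partial^ih_i=0$, whence $\partial^j(y_jh_i-y_ih_j)=(r+1)h_i$.
Use a linear right inverse of $\Box$ to solve
$(r+1)\Box H_{ji}=y_ih_j-y_jh_i$ with $H$ skew, and take
$c_i=\partial^jH_{ji}$.

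(iii) By (ii), $\cR_\infty\cong M\times\prod_{q\geq0}(\cM_q\otimes\fg)$.
So the variations at a point form a vector space, and one of them, $b$,
has the required leading term. As $k\cdot e=0$, we have
$\nabla^jb_j=O(|y|^r)$. Solve $\nabla^2\epsilon=\nabla^jb_j$ degree by
degree with $\epsilon=O(|y|^{r+2})$. By gauge invariance
$\nabla\epsilon$ is a variation, and $b-\nabla\epsilon$ is as required.
\end{proof}

\begin{proposition}
\label{P:transport}
Let $k\neq0$ be a constant vector and let $T$ be an $\End(\fg)$-valued
differential function such that
\[
k^j\nabla_jT=N^{jl}\ad F_{jl}+U,
\]
where $N^{jl}$ and $U$ are $\End(\fg)$-valued functions of $x$. Then $T$
is a $\Gamma$-valued function of $x$, and $N^{jl}=N^{lj}$.
\end{proposition}

\begin{proof}
Suppose that $T$ is a function on $\cR_r$, $r\geq0$. Differentiate the
equation along the fibers of $\cR_{r+1}\to\cR_r$ in the direction
$\beta\otimes w$, where $w\in\fg$ and $\beta=(\zeta\cdot y)^{r+1}e$ is a
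wave; if $r=0$, take $e=\zeta$. This leaves $a_j$ and $F_{jl}$
unchanged. So the derivative of $k^jD_jT$ vanishes, and this is the
derivative of $T$ in the direction
\[
k^j\partial_j\beta\otimes w
=(r+1)(k\cdot\zeta)\,(\zeta\cdot y)^re\otimes w .
\]
The waves with $k\cdot\zeta\neq0$ are dense among all waves, so these
directions span $\cM_r\otimes\fg$, by Proposition \ref{P:formal}(i) if
$r\geq1$ and trivially if $r=0$. Hence $T$ is a function on $\cR_{r-1}$
and, by induction, a function of $x$.

The equation now reads
$k^j\partial_jT+[\ad(k^ja_j),T]=N^{jl}\ad F_{jl}+U$. The $a_j$ and the
$F_{jl}$, $j<l$, take arbitrary and independent values on $\cR_1=J^1$.
Thus $[\ad w,T]=0$ and $(N^{jl}-N^{lj})\ad w=0$ for all $w\in\fg$. Since
$[\fg,\fg]=\fg$, the Proposition follows.
\end{proof}

By an \emph{operator of order $p$} we mean an expression
\[
Pb=\sum_{r=0}^pC^{j_1\cdots j_rl}\,\nabla_{j_1}\cdots\nabla_{j_r}b_l
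\]
whose coefficients are $\End(\fg)$-valued differential functions. The
leading coefficients are allowed to vanish, and an operator of negative
order is zero. The \emph{symbol of degree $r$} of this expression is the
polynomial $C^{j_1\cdots j_rl}k_{j_1}\cdots k_{j_r}e_l$. Conversely, a
polynomial $\sigma(k,e)$ of bidegree $(r,1)$ defines an operator
$\sigma(\nabla,b)$, with coefficients symmetric in $j_1,\dots,j_r$.

Call two operators \emph{equivalent}, written $P\equiv P'$, if their
difference is a linear combination, with coefficients as above, of
$(Wb)_i$, $\nabla^jb_j$ and their covariant derivatives. Equivalence is
preserved when $\nabla_i$ is applied to both sides, and equivalent
operators agree on Lorenz variations. The advantage of covariant
derivatives is that \emph{two} leading symbols are well defined on $Z$.

\begin{proposition}
\label{P:symbols}
Let $P$ be an operator of order $p$.

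{\rm (i)} If its symbol of degree $p$ vanishes on $Z$, then the sum of
its terms with $p$ derivatives is equivalent to an operator of order
$p-2$.

{\rm (ii)} If $Pb$ vanishes at $y=0$ for all Lorenz variations $b$ at
all points of $\cR_\infty$, then its symbols of degrees $p$ and $p-1$
vanish on $Z$, and $P\equiv0$.
\end{proposition}

\begin{proof}
(i) By \eqref{E:commute}, reordering $p$ derivatives produces terms of
order $p-2$. By Proposition \ref{P:cone}(i), we can reorder so that
every remaining term with $p$ derivatives ends in $\nabla^jb_j\equiv0$
or in $\nabla^2b_l\equiv-2[F_{lj},b^j]$.

(ii) Evaluation on the variations of Proposition \ref{P:formal}(iii),
with $r=p$, shows that the symbol of degree $p$ vanishes on $Z$. By (i),
$P$ is equivalent to an operator of order $p-1$ with the same symbol of
degree $p-1$. Now use induction.
\end{proof}

Finally, move $\nabla^2$ to the right in
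$\nabla^2\nabla_{i_1}\cdots\nabla_{i_r}b_i$ by \eqref{E:wavecommute},
and then use $\nabla^2b_i\equiv-2[F_{ij},b^j]$. Each of the $r+1$
indices contributes a term of the same shape, and the terms in which $F$
is differentiated have order $r-1$. So this expression is equivalent to
an operator of order $r$ whose symbol of degree $r$ is
\begin{equation}
\label{E:rotation}
-2\,\Lambda^{jl}(k_{i_1}\cdots k_{i_r}e_i)\,\ad F_{jl},
\qquad\text{where}\quad
\Lambda^{jl}=k^l\frac{\partial}{\partial k_j}
+e^l\frac{\partial}{\partial e_j}.
\end{equation}

\section{Generalized symmetries and their associated operators}
\label{S:proof}

Let $Q$ be a symmetry. We say that an operator $P=(P_i)$ with four
components is \emph{associated with} $Q$ if
\begin{equation}
\label{E:associated}
L(Pb)_i+2[Q^j,\nabla_jb_i]-\nabla_i[Q^j,b_j]
\equiv\text{an operator of order $0$}.
\end{equation}
This condition is linear in the pair $(Q,P)$ and depends only on the
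equivalence class of $P$. If $P$ has order $p$, we write $\sigma_i$ and
$\sigma_i'$ for the symbols of $P_i$ of degrees $p$ and $p-1$, and put
\[
\cA(k,e,f)=f^i\sigma_i(k,e).
\]
Call a triple of vectors $(k,e,f)$ \emph{transverse} if $(k,e)$ and
$(k,f)$ lie in $Z$. The restriction of $\cA$ to transverse triples is
the \emph{amplitude} of $P$.

\begin{lemma}
\label{L:associated}
Let $Q$ be a symmetry.

{\rm (i)} The linearization $\ell_Q$ is associated with $Q$.

{\rm (ii)} Let $P$ be associated with $Q$ and of order $p\geq1$, and let
$\hat\sigma_i(k,e)$ be a symbol of degree $p$ giving the same amplitude
as $\sigma_i$. Then some operator of the form
$\hat\sigma(\nabla,b)+(\text{order }p-1)$ is associated with $Q$. In
particular, if the amplitude of $P$ is zero, then $Q$ has an associated
operator of order $p-1$.
\end{lemma}

\begin{proof}
(i) Since $LQ$ vanishes on $\cR_\infty$, its linearization vanishes on
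variations, and so $\ell_{LQ}\equiv0$ by Proposition
\ref{P:symbols}(ii). By \eqref{E:linrules} and \eqref{E:L}, up to terms
of order $0$ this linearization is
\[
L(\ell_Qb)_i+\nabla^j[b_j,Q_i]+2[\nabla_ib_j-\nabla_jb_i,Q^j]
-\nabla_i[b^j,Q_j].
\]
Modulo $\nabla^jb_j$ and terms of order $0$, this is the left side of
\eqref{E:associated} with $P=\ell_Q$.

(ii) On $Z$, each matrix entry of $\sigma-\hat\sigma$ is a vector
orthogonal to $k^\perp$, hence parallel to $k$. By Proposition
\ref{P:cone}(ii), $\sigma_i-\hat\sigma_i=k_i\chi$ on $Z$. As
$L\circ\nabla=0$, the operator $P_ib-\nabla_i\bigl(\chi(\nabla,b)\bigr)$
is associated with $Q$. By Proposition \ref{P:symbols}(i), its
difference from $\hat\sigma_i(\nabla,b)$ is equivalent to an operator of
order $p-1$.
\end{proof}

The next Lemma extracts all that we need from \eqref{E:associated}. In
it, $\nabla$ acts on the coefficients of a symbol, with $k$ and $e$ held
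constant.

\begin{lemma}
\label{L:equations}
Let $P$ be associated with $Q$ and of order $p\geq0$. There are symbols
$s$, $s'$ such that, on $Z$,
\begin{gather}
k^i\sigma_i=0,\label{E:first}\\
2k^j\nabla_j\sigma_i+2\delta_{0p}\,e_i\ad(k^jQ_j)=k_is,\label{E:second}
\end{gather}
and, if $p\geq1$,
\begin{multline}
\label{E:third}
2k^j\nabla_j\sigma_i'+\nabla^2\sigma_i+2(\ad F_{ij})\sigma^j
-2(\Lambda^{jl}\sigma_i)\ad F_{jl}\\
+2\delta_{1p}\,e_i\ad(k^jQ_j)=\nabla_is+k_is'.
\end{multline}
\end{lemma}

\begin{proof}
Put $Sb=\nabla^j(P_jb)+[Q^j,b_j]$. Then \eqref{E:associated} reads
\begin{equation}
\label{E:WS}
W(Pb)_i+2[Q^j,\nabla_jb_i]\equiv\nabla_i(Sb)+(\text{order }0).
\end{equation}
By Proposition \ref{P:symbols}(ii), the symbols of degree $p+2$ agree on
$Z$. They are $(k\cdot k)\sigma_i$ and $k_ik^j\sigma_j$, which gives
\eqref{E:first}. By Proposition \ref{P:symbols}(i) we may now replace
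$S$ by an equivalent operator of order $p$. Let $s$, $s'$ be its symbols
of degrees $p$, $p-1$.

For each term $Cu$ of $P_ib$, where
$u=\nabla_{j_1}\cdots\nabla_{j_r}b_l$, write
\[
\nabla^2(Cu)=2(\nabla^jC)\nabla_ju+(\nabla^2C)u+C\,\nabla^2u,
\]
and reduce $\nabla^2u$ to order $r$ as in \eqref{E:rotation}. Both sides
of \eqref{E:WS} then have order $p+1$. By Proposition
\ref{P:symbols}(ii) their symbols of degrees $p+1$ and $p$ agree on $Z$,
and these are equations \eqref{E:second} and \eqref{E:third}.
\end{proof}

\begin{lemma}
\label{L:boost}
Let $P$ be associated with $Q$ and of order $p\geq1$, and let $(k,e,f)$
be transverse. Then $\cA(k,e,f)$ is a $\Gamma$-valued function of $x$
satisfying $k^j\partial_j\cA=0$. It vanishes if $p\geq2$ or if
$e\cdot f=0$.
\end{lemma}

\begin{proof}
Contraction of \eqref{E:second} with $f^i$ gives $k^j\nabla_j\cA=0$, so
the first assertion follows from Proposition \ref{P:transport}.

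Consequently the amplitude is unchanged if we evaluate the coefficients
of $\sigma$ on the zero solution and then apply to them a fixed linear
projection $\End(\fg)\to\Gamma$. By Lemma \ref{L:associated}(ii) we may
therefore assume that the coefficients of $\sigma$ are $\Gamma$-valued
functions of $x$. By \eqref{E:second}, $s(k,e)$ is then also a
$\Gamma$-valued function of $x$.

Suppose that $p\geq2$ or $e\cdot f=0$, and contract \eqref{E:third} with
$f^i$. The terms containing $Q$ and $s'$ drop out. Since $\sigma$
commutes with $\ad F_{ij}$, what remains is
\[
k^j\nabla_j(f^i\sigma_i')
=N^{jl}\ad F_{jl}+\tfrac12\bigl(f^i\partial_is-\Box\cA\bigr),
\]
where
\[
N^{jl}=\Bigl(k^l\frac{\partial}{\partial k_j}
+e^l\frac{\partial}{\partial e_j}
+f^l\frac{\partial}{\partial f_j}\Bigr)\cA .
\]
By Proposition \ref{P:transport}, $N^{jl}$ is symmetric. Choose $\nu$
with $\nu\cdot k=1$ and contract $N^{jl}$ with the boost generator
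$k_j\nu_l-\nu_jk_l$. As $\cA$ is homogeneous of degree $p$ in $k$ and
linear in $e$ and in $f$, we obtain
\[
p\,\cA(k,e,f)+(\nu\cdot e)\,\cA(k,k,f)+(\nu\cdot f)\,\cA(k,e,k)=0 .
\]
The last term vanishes by \eqref{E:first}. Since $k\cdot f=0$, the same
equation holds with $e=k$, where it reads $(p+1)\cA(k,k,f)=0$. Hence
$\cA(k,e,f)=0$.
\end{proof}

\begin{lemma}
\label{L:orderone}
Let $P$ be associated with $Q$ and of order $1$. Then its amplitude is
$-(\xi\cdot k)(e\cdot f)$, where $\xi$ satisfies the hypotheses of
Proposition \ref{P:conformal}.
\end{lemma}

\begin{proof}
As above, we may assume that the coefficients of $\sigma$ are
$\Gamma$-valued functions of $x$. Fix $x$ and consider one component of
$\sigma$ in a basis of $\Gamma$. It has the form $B_ke$, where $B_k$ is
an endomorphism of $\R^4$ depending linearly on $k$.

Let $k\neq0$ be null. By Lemma \ref{L:boost}, $f\cdot B_ke=0$ for all
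mutually orthogonal $e,f\in k^\perp$. Hence $B_k$ preserves $\R k$ and
$k^\perp$, and it preserves every line in the Euclidean plane
$k^\perp/\R k$. So it acts on this plane as a scalar $\mu(k)$, and
$f\cdot B_ke=\mu(k)\,e\cdot f$ for all $e,f\in k^\perp$.

Let $B_k^*$ be the adjoint of $B_k$ with respect to $\eta$. Both $B_kk$
and $B_k^*k$ are parallel to $k$, so by Proposition \ref{P:cone}(ii)
they equal $\alpha(k)k$ and $\alpha^*(k)k$ for linear forms $\alpha$,
$\alpha^*$. These forms give the action of $B_k$ on $\R k$ and on
$\R^4/k^\perp$. Therefore
\[
2\mu(k)=\tr B_k-\alpha(k)-\alpha^*(k)
\]
is a linear form in $k$. It depends linearly on $B$, hence smoothly on
$x$. Collecting the components gives the stated amplitude with $\xi(x)$
$\Gamma$-valued, and $k^j\partial_j\cA=0$ becomes
$k^ik^j\partial_i\xi_j=0$.
\end{proof}

\begin{lemma}
\label{L:orderzero}
A symmetry $Q$ with an associated operator of order $0$ is a generalized
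gauge symmetry.
\end{lemma}

\begin{proof}
Here $k^i\sigma_i$ is bilinear in $(k,e)$. By \eqref{E:first} and
Proposition \ref{P:cone}(i) it equals $(k\cdot e)\rho$ for an
$\End(\fg)$-valued differential function $\rho$; that is,
$\sigma_i=e_i\rho$. Contract \eqref{E:second} with $e^i$, taking for $e$
a unit vector orthogonal to $k$. This gives
$k^j(\nabla_j\rho+\ad Q_j)=0$ for every null $k$, so
\[
\ad Q_j=-\nabla_j\rho .
\]
Let $\kappa$ be the Killing form, which is non-degenerate, and define
$\Pi:\End(\fg)\to\fg$ by $\kappa(\Pi T,w)=\tr(T\ad w)$. Then
$\Pi(\ad w)=w$. Moreover $\Pi$ is $\fg$-equivariant, so it commutes with
$\nabla_j$. Thus $Q_j=\nabla_j\cX$ with $\cX=-\Pi\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:associated}(i), $Q$ has an associated operator. While
its order is at least $2$, its amplitude vanishes by Lemma
\ref{L:boost}, and Lemma \ref{L:associated}(ii) lowers the order. So $Q$
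has an associated operator $P$ of order $1$.

Let $\xi$ be given by Lemma \ref{L:orderone}. By Proposition
\ref{P:conformal}, $\wQ_i=\xi^jF_{ij}$ is a symmetry of the required
form. Its linearization $\xi^j(\nabla_ib_j-\nabla_jb_i)$ has amplitude
$-(\xi\cdot k)(e\cdot f)$, the same as $P$. Hence $P-\ell_{\wQ}$ is
associated with $Q-\wQ$ and has amplitude zero. By Lemma
\ref{L:associated}(ii), $Q-\wQ$ has an associated operator of order $0$,
and Lemma \ref{L:orderzero} gives $Q_i=\wQ_i+\nabla_i\cX$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anco}
Anco, S. C.,
{Conservation laws of scaling-invariant field equations}.
J. Phys. A \textbf{36} (2003) 8623--8638; arXiv:math-ph/0303066.

\bibitem{BMT}
Bargmann, V., Michel, L., Telegdi, V. L.,
{Precession of the polarization of particles moving in a homogeneous
electromagnetic field}.
Phys. Rev. Lett. \textbf{2} (1959) 435--436.

\bibitem{BBH}
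Barnich, G., Brandt, F., Henneaux, M.,
{Conserved currents and gauge invariance in Yang-Mills theory}.
Phys. Lett. B \textbf{346} (1995) 81--86; arXiv:hep-th/9411202.

\bibitem{CLO}
Cox, D., Little, J., O'Shea, D.,
\textit{Ideals, Varieties, and Algorithms}, 3rd ed.
(Springer, New York 2007), Chapters 2 and 5.

\bibitem{Eastwood}
Eastwood, M.,
{Higher symmetries of the Laplacian}.
Ann. of Math. \textbf{161} (2005) 1645--1665; arXiv:hep-th/0206233.

\bibitem{Helgason}
Helgason, S.,
\textit{Differential Geometry, Lie Groups, and Symmetric Spaces}
(Academic Press, New York 1978).

\bibitem{vanHolten}
van Holten, J. W.,
{Covariant Hamiltonian dynamics}.
Phys. Rev. D \textbf{75} (2007) 025027; arXiv:hep-th/0612216.

\bibitem{Jackiw}
Jackiw, R.,
{Gauge-covariant conformal transformations}.
Phys. Rev. Lett. \textbf{41} (1978) 1635--1638.

\bibitem{Marchildon}
Marchildon, L.,
{Lie symmetries of Yang-Mills equations}.
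arXiv:math-ph/0307028.

\bibitem{MSS}
Mikhailov, A. V., Shabat, A. B., Sokolov, V. V.,
{The symmetry approach to classification of integrable equations}.
In \textit{What Is Integrability?} (V. E. Zakharov, ed.)
(Springer, Berlin 1991) 115--184.

\bibitem{Olver}
Olver, P. J.,
\textit{Applications of Lie Groups to Differential Equations}, 2nd ed.
(Springer, New York 1993).

\bibitem{Pohjanpelto}
Pohjanpelto, J.,
{Classification of generalized symmetries of the Yang-Mills fields with
a semi-simple structure group}.
arXiv:math-ph/0109021 (2001).

\bibitem{PA}
Pohjanpelto, J., Anco, S. C.,
{Generalized symmetries of massless free fields on Minkowski space}.
SIGMA \textbf{4} (2008) 004, 17 pp.

\bibitem{Schwarz}
Schwarz, F.,
{Symmetries of SU(2) invariant Yang-Mills theories}.
Lett. Math. Phys. \textbf{6} (1982) 355--359.

\bibitem{Torre}
Torre, C. G.,
{Natural symmetries of the Yang-Mills equations}.
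J. Math. Phys. \textbf{36} (1995) 2113--2130; arXiv:hep-th/9407129.

\end{thebibliography}
\end{document}
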